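# Exact decay laws for diffusion-limited reactions in random catalytic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reaction $A+A\to0$ on a $d$-dimensional lattice on which only a random fraction $p$ of the sites is catalytic. No closure approximation is used. For $d\ge2$ we determine the long-time decay, with error bounds uniform in $p$, and we estimate the error of the known Collins–Kimball-type rate constant from both sides. For $d=1$ and $p\to0$ we obtain the whole kinetic curve. It has no $\ln t/t$ stage: the catalysts first act as perfect traps, and the $t^{-1/2}$ law sets in at $Dt\simeq4\ln^3(1/p)/(27\pi^2p^2)$.

PACS No: 82.20.-w; 05.40.-a

## I. Introduction.

In a catalytically-activated reaction (CAR), two molecules must find both each other and a catalytic site (CS). Oshanin and Blumen (OB) [1] treated $A+A\to0$ on randomly placed CSs by truncating the hierarchy of joint densities in the manner of Collins and Kimball [2]. Their main result, Eq. (30) of Ref. 1, writes the inverse rate constant as a sum of three resistances. It predicts a $1/t$ decay in $3d$, a crossover from $1/t$ to $\ln t/t$ in $2d$, and a crossover from $\ln t/t$ to $t^{-1/2}$ in $1d$.

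The OB theory has been compared with simulations [3], and related approximations exist for catalytic trapping reactions [4,5]. Ref. 5 notes that the neglected correlations cannot be estimated within such a closure. It also uses CS-free voids to derive a stretched-exponential lower bound for $A+B\to B$.

Exact decay laws are known for particles that can react everywhere. They go back to Bramson and Griffeath [6] and Arratia [7], and in $1d$ also to Torney and McConnell [8]. Van den Berg and Kesten [9] derived them from effective rate equations for $d\ge3$. That method was extended to $2d$ in Ref. 10, and more general graphs were treated in Ref. 11. We know of no corresponding result for randomly placed CSs.

Here we treat the many-body lattice model of Ref. 1 rigorously. Theorem 1 gives the decay for $d\ge2$, in a typical medium and on average, uniformly in $p$. Proposition 1 shows that the OB rate is a strict lower bound on the exact two-body rate and finds the size of its error. Theorem 2 gives the density in $1d$ at all times as $p\to0$, and contradicts the OB picture.

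Two comments on the methods are in order.

(a) We borrow several ideas: negative correlations and short-time expansions from Refs. 7 and 9, the pairing of neighbouring particles from Ref. 6, and empty intervals from Ref. 12. Doi [13] observed that closure approximations can be variational bounds.

(b) What is new is the control of the disorder when the CSs are dilute. In $1d$ this requires showing that rare large gaps between CSs contribute to the density exactly as they do for perfect traps.

Section II defines the model and derives the relations that replace the closure. Section III states and proves the decay laws, and Section IV summarizes them.

## II. The model and the basic relations.

Let $\eta(x)$, $x\in\mathbb Z^d$, be independent, equal to $1$ (a CS) with probability $p$ and to $0$ otherwise. Initially the $A$ particles are Poisson distributed with density $n_0$. Each particle hops to each neighbouring site at rate $D$, and each pair at $x$ annihilates at rate $K_{el}\eta(x)$. We measure time in units of $1/D$ and put $\kappa=K_{el}/D\in(0,\infty)$.

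The density in a given medium is $n(x,t)$. Brackets denote the average over media, and $\bar n(t)=\langle n(0,t)\rangle$. The symbols $\mathbb P$ and $\mathbb E$ refer to the particles. All constants, including those in $O(\cdot)$, depend only on $d$, $\kappa$ and $n_0$, and never on $p$.

We write $h_t(x)$ for the random-walk propagator and $P_t$ for convolution with it. Let $U_t$ be the symmetric semigroup of two independent walks killed at rate $\kappa\eta(x)$ while both are at $x$. Define

$$\sigma_t(x)=(U_t1)(x,x),\qquad q_t(x)=\kappa\eta(x)\sigma_t(x),\qquad k(t)=\langle q_t(0)\rangle .$$

The two-body rate $k(t)$ is nonincreasing.

### A. Reduction to coalescence.

Start with Poisson distributed *labels* of density $\rho_0=2n_0$. Clusters of labels hop like particles, and two clusters at $x$ merge at rate $\kappa\eta(x)$. Give each label an independent fair bit. The clusters with odd bit sum then form the annihilating system. Hence, with $\rho_t$ the density of clusters,

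$$n(x,t)=\tfrac12\rho_t(x).$$

Let $\rho_t^{(j)}$ be the $j$-point factorial density of clusters, and let $M_t=\sup_x\rho_t(x)$. We may restart at any time, using the clusters as new labels. Any subset of labels evolves by the same rules, which has the following consequences.

(i) Deleting labels cannot raise the density. Keeping each label independently with probability $\theta$ leaves at least $\theta$ times the density.

(ii) We have $\partial_t\rho_t\le\Delta\rho_t$, so $M_t$ is nonincreasing. Also $\rho^{(2)}_{t+s}\le U_s\rho^{(2)}_t$, since distinct clusters contain labels that have not merged.

(iii) If two media agree within distance $R\ge2$ of $x$, their values of $\rho_t(x)$ differ by at most $CR^{2d}e^{-c\min(R,R^2/t)}$. To see this, discard the labels starting farther than $R/2$ from $x$, and couple the others until one of them leaves the region of agreement.

### B. Bounds on the joint densities.

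**Lemma 1.** In every medium, $\rho_t^{(j)}(x_1,\dots,x_j)\le\prod_i\rho_t(x_i)$.

*Proof.* By the coupling in (iii) it suffices to work in a finite box, with outward hops suppressed. We use Shiga's duality [14]. Let $u^1,\dots,u^j\ge0$, with $\sum_iu^i\le1$, be the stepping-stone diffusion with drift $\Delta u^i$ and covariations

$$du^i(x)\,du^l(y)=\delta_{xy}\,\kappa\eta(x)\,u^i(x)\,[\delta_{il}-u^l(x)]\,dt .$$

Each partial sum $u^I=\sum_{i\in I}u^i$ is a one-type diffusion of the same kind. The one-type generator and the coalescence generator act identically on $\prod_x(1-u(x))^{N(x)}$, where $N(x)$ counts the clusters at $x$. Therefore $\Psi_{t-s}(u^I_s)$ is a martingale in $s$, where

$$\Psi_t(u)=\mathbb E\prod_x(1-u(x))^{N_t(x)} .$$

The function $\Psi_t$ is smooth and decreasing in $u$. So the nonnegative martingales $1-\Psi_{t-s}(u_s^i)$ have nonpositive cross-variations, and their product is a supermartingale. Since $\Psi_0(u)=e^{-\rho_0\sum_xu(x)}$,

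$$\sum_I(-1)^{|I|}\Psi_t(u_0^I)=\mathbb E\prod_i[1-\Psi_0(u^i_t)]\le\prod_i[1-\Psi_t(u^i_0)] .$$

Take $u^i_0=\delta\,1_{\{x_i\}}$, divide by $\delta^j$, and let $\delta\to0$. ∎

These inequalities are preserved by independent thinning and by adding independent Poisson labels. We call a random configuration *$m$-regular* if its density is the constant $m$, with $\rho^{(2)}\le m^2$ and $\rho^{(3)}\le m^3$.

**Lemma 2.** Start from an $m$-regular configuration and put $\chi=m^2-\rho^{(2)}\ge0$. Write $\mathcal I[f_u]=\int_0^sP_{s-u}f_u\,du$, where $P$ acts on the variable $y$, and define

$$W=\mathcal I[q_u],\qquad Y=\mathcal I[\kappa\eta(y)(U_u\chi)(y,y)],$$

$$\Theta=\mathcal I\Big[\kappa\eta(y)\int_0^uU_v(q_{u-v}\otimes1)(y,y)\,dv\Big].$$

Then at every site

$$0\le\rho_s-m+\tfrac12m^2W\le\tfrac12Y+\tfrac12m^3\Theta. \tag{1}$$

Moreover,

$$(P_v\otimes P_v)\chi\le2m\,h_{2v}(0). \tag{2}$$

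*Proof.* For a cluster of $j\ge1$ labels,

$$j-\binom j2\le1\le j-\binom j2+\binom j3 .$$

Sum this over the clusters at $x$ and take expectations. The first term gives $m$. Decomposing by the time and place of the merger, the second gives $\frac12(m^2W-Y)$.

For the third term there are three choices of the pair that merges first. Bound $\rho^{(3)}$ by $m^3$, and ignore the condition that the third label stays separate until the first merger. This gives at most $3m^3\Theta/6$, and proves (1).

For $f\ge0$, the variance of $\sum_xf(x)N(x)$ equals $m\sum f^2-\sum_{x,x'}f(x)f(x')\chi(x,x')$ and is nonnegative. Taking $f=h_v(\cdot-y)+h_v(\cdot-z)$ gives (2). ∎

### C. The exact form of the addition of resistances.

For $\lambda>0$ put

$$g_\lambda(x)=\int_0^\infty e^{-\lambda t}h_t(x)^2dt,\qquad a_\lambda=\frac1\kappa+g_\lambda(0),\qquad K_\lambda=\lambda\int_0^\infty e^{-\lambda t}k(t)\,dt .$$

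On the lattice, the three resistances in Eq. (30) of Ref. 1 are

$$\frac1{K^{OB}_\lambda}=\frac1{p\kappa}+\sum_{x\ne0}g_\lambda(x)+\frac{g_\lambda(0)}p . \tag{3}$$

**Proposition 1.** For every $p$, with $e_1$ a unit vector,

$$(1-p)\frac{g_\lambda(e_1)^2}{3a_\lambda}\le\frac1{K^{OB}_\lambda}-\frac1{K_\lambda}\le(1-p)\,\kappa\sum_{x\ne0}g_\lambda(x)^2 . \tag{4}$$

*Proof.* On stationary square-integrable fields that vanish off the CSs, consider

$$B(f,f')=\kappa^{-1}\langle f(0)f'(0)\rangle+\sum_xg_\lambda(x)\langle f(0)f'(x)\rangle .$$

Since $g_\lambda$ is positive definite, $B(f,f)\ge\langle f^2\rangle/\kappa$.

Let $Q=\lambda\int_0^\infty e^{-\lambda t}q_t\,dt$. Duhamel's formula gives $Q/\kappa+g_\lambda*Q=1$ on the CSs, so $B(Q,f)=\langle f\rangle$. By the Cauchy–Schwarz inequality,

$$1/K_\lambda=\min\{B(f,f):\langle f\rangle=1\}.$$

The field $f=\eta/p$ gives exactly (3). For $f=\eta/p+\varphi$ with $\langle\varphi\rangle=0$,

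$$B(f,f)=\frac1{K_\lambda^{OB}}+2\langle\varphi(0)\psi\rangle+B(\varphi,\varphi),\qquad \psi=\frac{\eta(0)}p\sum_{x\ne0}g_\lambda(x)(\eta(x)-p).$$

Since $\langle\psi^2\rangle=(1-p)\sum_{x\ne0}g_\lambda(x)^2$, completing the square gives the upper bound in (4).

For the lower bound take $\varphi(x)=\beta\eta(x)(\eta(x+e_1)-p)$. Then $\langle\varphi(0)\psi\rangle=\beta p(1-p)g_\lambda(e_1)$ and $B(\varphi,\varphi)\le3a_\lambda\beta^2p^2(1-p)$. Optimize over $\beta$. ∎

For $d\ge2$ the function $g=g_0$ is finite and $O(|x|^{2-2d})$. Both sides of (4) are then of order $1-p$, uniformly in $\lambda\le1$. We write $a=a_0$.

### D. Relation between one-dimensional CARs and trapping.

In this subsection $d=1$. A *gap* is the distance between consecutive CSs.

**Lemma 3.** Let $Z$ be a simple random walk with hopping rate $1$ or $2$, killed at a time $\zeta$. Suppose that from any stopping time at which it is alive at $0$, it is killed within a further time $s\ge1$ with conditional probability at least $\alpha$. Then

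$$\mathbb P(\zeta>w)\le C(|Z_0|+\sqrt s/\alpha)/\sqrt w .$$

*Proof.* Let $\tau_1$ be the first visit to $0$, and $\tau_{j+1}$ the first visit after $\tau_j+s$. The function $F(u)=\min(1,u/w)$ is subadditive.

The hitting time of $0$ from $x$ has tail at most $C|x|/\sqrt u$. Hence $\mathbb EF(\tau_1)\le C|Z_0|/\sqrt w$, and $F(\tau_{j+1}-\tau_j)$ has conditional mean at most $C\sqrt{s/w}$. Since $\mathbb P(\zeta>\tau_j)\le(1-\alpha)^{j-1}$, summing over $j$ bounds $\mathbb EF(\zeta)\ge\mathbb P(\zeta>w)$. ∎

**Lemma 4.** Let $2\le L\le r$ be integers. Let $J$ be an interval of $2r+1$ sites containing at least $r/2L$ CSs at mutual distances at least $L$. Put $s=r^2$ and $\alpha=cr/(r+L\ln L)$. Then two labels starting in $J$ merge by time $s$ with probability at least $\alpha$. Moreover, for a constant $A$ and all $x$ and $t$,

$$\rho_{t+s}(x)-\frac Ar\le\sum_yh_s(x-y)\,[1-\alpha1_J(x)1_J(y)]\Big(\rho_t(y)-\frac Ar\Big). \tag{5}$$

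*Proof.* Let $\mathcal C$ be this set of CSs. For two independent walks starting in $J$, let $\zeta$ be the first time at which a merger is triggered on $\mathcal C$.

By the local limit theorem, the mean time they spend together on $\mathcal C$ before $s/2$ is at least $cr/L$. Splitting at $\zeta$ shows that it is at most

$$\mathbb P(\zeta\le s/2)\Big[\frac1\kappa+\max_{z\in\mathcal C}\int_0^s\sum_{z'\in\mathcal C}h_u(z-z')^2du\Big].$$

Since $h_u$ is unimodal, the sum is at most $h_u(0)[h_u(0)+1/L]$. The bracket is therefore at most $C(\ln L+r/L)$, which proves the first claim. Applying the local limit theorem after $\zeta$, the two labels are merged and located at a given $x\in J$ at time $s$ with probability at least $c\alpha/r$.

Now split the clusters in $J$ at time $t$ into disjoint pairs, leaving out at most one. Each merged pair at $x$ lowers the number of clusters there by at least one relative to the number of labels. So for $x\in J$, with $\nu=\sum_{y\in J}\rho_t(y)$,

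$$\rho_{t+s}(x)\le P_s\rho_t(x)-c\alpha(\nu-1)_+/r .$$

For $A$ large enough, $\sum_{y\in J}h_s(x-y)(\rho_t(y)-A/r)\le C(\nu-1)/r$. Decreasing the constant in $\alpha$ gives (5). For $x\notin J$, (5) follows from (ii). ∎

Equation (5) bounds the many-body density by that of a single walk among imperfect traps, up to the additive term $A/r$.

## III. Results.

### A. Two and more dimensions.

Put $\Lambda=\ln t$ and define

$$d\ge3:\qquad K=k(\infty),\qquad \varepsilon=(pt)^{-1/10};$$

$$d=2:\qquad \frac1K=\frac ap+\frac{\Lambda}{8\pi},\qquad \varepsilon=\Lambda^{-1/3}.$$

**Theorem 1.** Let $d\ge2$, $t\ge t_0(d,\kappa,n_0)$, and let $p\in(0,1]$ satisfy $pt\ge\Lambda^{20}$. Outside a set of media of probability at most $t^{-10}$,

$$n(x,t)=\frac{1+O(\varepsilon)}{Kt}\qquad\text{for all }|x|\le t. \tag{6}$$

The same formula holds for $\bar n(t)$. For fixed $p$ it holds in almost every medium for all large $t$.

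*Proof.* Put $s_0=\varepsilon^2t/\Lambda$ and $v_0=\varepsilon s_0/\Lambda^2$. By the definition of $K$ and by (4), $cp/\Lambda\le K\le\kappa p$.

*Step 1: the two-body rate.* We show that

$$k(u)=K(1+O(\varepsilon))\qquad(v_0\le u\le t). \tag{7}$$

For $d\ge3$, (4) gives $K\ge cp$. Also $0\le k(u)-K\le p\kappa^2\int_u^\infty h_{2v}(0)\,dv\le Cpu^{-1/2}$, and $v_0^{-1/2}\le\varepsilon$.

For $d=2$ we have $\sum_xg_\lambda(x)=\ln(1/\lambda)/8\pi+O(1)$ and $a-a_\lambda=O(\lambda\ln(1/\lambda))$. So (4) gives $K_\lambda=K(1+O(\varepsilon))$ for $\varepsilon/t\le\lambda\le\Lambda/v_0$. Since $k$ is nonincreasing,

$$K_{\varepsilon/u}-e\,\varepsilon K_{1/u}\le k(u)\le K_{\Lambda/u}/(1-e^{-\Lambda}),$$

and (7) follows.

*Step 2: self-averaging.* Replace the medium by the periodic extension of its restriction to $|x|_\infty\le t^2$. By (iii) this has a negligible effect on (6). We claim that with probability at least $1-t^{-10}$, for all $x$ and all $u\le t$,

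$$|P_{v_0}q_u(x)-k(u)|\le\varepsilon K,\qquad\int_0^{v_0}P_v\eta(x)\,dv\le2pv_0. \tag{8}$$

Up to errors $e^{-t}$, these quantities depend only on one period centred at $x$. We may therefore estimate them in the original independent medium.

Suppose that a function $F$ changes by at most $\beta_z$ when $\eta(z)$ is flipped. Freedman's inequality [15], applied to its Doob martingale, bounds the probability of $|F-\langle F\rangle|>y$ by

$$2\exp\Big[-\frac{y^2}{2p\sum_z\beta_z^2+y\max_z\beta_z}\Big].$$

Flipping $\eta(z)$ changes $q_u(y)$ by at most $\kappa\delta_{yz}+\kappa^2\int_0^th_v(y-z)^2dv$. For $F=P_{v_0}q_u(x)$ this gives $\sum\beta_z\le C\Lambda$ and $\max\beta_z\le C\Lambda/v_0$. For a deviation $\varepsilon K/2$ the exponent is then at least $c\varepsilon^5pt/\Lambda^7\ge c\Lambda^3$.

For the second quantity in (8), $\sum\beta_z=v_0$ and $\max\beta_z\le C\Lambda$. The exponent is at least $cpv_0/\Lambda\ge c\Lambda^3$. Since $|\partial_uq_u|\le\kappa^2$, a union bound over polynomially many $x$ and $u$ proves (8).

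Because $P_v$ is an averaging operator, (7) and (8) imply:

- $P_vq_u=K(1+O(\varepsilon))$ for $v\ge v_0$ and $v_0\le u\le t$;
- $P_v\eta\le2p$ for $v\ge v_0$;
- the integral of $P_v\eta(x)$ over any time interval of length $v_0$ is at most $2pv_0\le C\varepsilon Ks_0$.

*Step 3: one time step.* Let $s_0\le s\le t$, and start from an $m$-regular configuration with

$$m=m(s):=2\varepsilon/(Ks).$$

Separating the first and last intervals of length $v_0$ in $\mathcal I$, we get

$$W=Ks(1+O(\varepsilon)),\qquad \mathcal I[q_{v_0}]\le CKs,\qquad \mathcal I[\kappa\eta]\le Cps .$$

In $Y$, the times $u\le\varepsilon s$ contribute at most $C\varepsilon m^2Ks$, because $\chi\le m^2$. For $u>\varepsilon s$, write $U_u=U_{v_0}U_{u-v_0}$ and use (2):

$$(U_u\chi)(y,y)\le C\sigma_{v_0}(y)\,m\,(\varepsilon s)^{-d/2}.$$

Now $m(\varepsilon s)^{d/2}\ge c/\varepsilon$. For $d=2$ this holds because $2\varepsilon^2/K\ge c\varepsilon^2\Lambda$. For $d\ge3$ it holds because $\varepsilon^{9/2}(t/\Lambda)^{1/2}\ge1$. Hence $Y\le C\varepsilon m^2Ks$.

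In the inner integral of $\Theta$, the times $v\le2v_0$ give at most $4\kappa pv_0$. For $v>2v_0$ the integrand is at most $\sigma_{v_0}(y)\sup P_{v-v_0}q_{u-v}$, whose integral is at most $C\sigma_{v_0}(y)Ks$. Hence

$$\Theta\le C(K^2s^2+p^2v_0s)\le CK^2s^2 .$$

Inserting these bounds into (1) gives, at every site,

$$\gamma_-m\le\rho_s\le\gamma_+m,\qquad\gamma_\pm=1-\varepsilon\pm C\varepsilon^2. \tag{9}$$

*Step 4: iteration.* Suppose that at some time the true density is everywhere at most $m'$, where $m'\ge m(s)$. Add Poisson labels to make it equal to $m'$, then thin it to $m(s)$. By Lemma 1 the result is $m(s)$-regular. By (i) and (9), the true density after a further time $s$ is at most $\gamma_+m'$.

Similarly, if the true density is everywhere at least $m(s)$, thinning shows that after time $s$ it is at least $\gamma_-m(s)$.

For the upper bound, first take $O(\Lambda/\varepsilon)$ steps of length $s_0$. They bring the bound from $\rho_0$ down to $m(s_0)$ in a time $O(\varepsilon t)$. Then take steps of lengths $s_j=s_0\gamma_+^{-j}$. The bound $m(s_j)$ is reached by time $O(\varepsilon t)+(1+O(\varepsilon))s_j/\varepsilon$. The last such $j$ before time $t$ has $s_j\ge\varepsilon t(1-C\varepsilon)$, so $M_t\le2(1+C\varepsilon)/Kt$.

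For the lower bound, note that $m(s_0)\le\rho_0$. Take steps $s_j=s'\gamma_-^{-j}$, with $s'\in[s_0,2s_0]$ chosen so that $s_0'+\dots$ ends exactly at $t$, that is, $\sum_{j<l}s'\gamma_-^{-j}=t$ for some $l$. Then $s_l\le\varepsilon t(1+C\varepsilon)$, and $\rho_t\ge m(s_l)\ge2(1-C\varepsilon)/Kt$.

This proves (6). Since $n\le n_0$, the exceptional media do not affect $\bar n$. Step 4 reaches every final time in $[t-1,t]$ in the same medium, so the Borel–Cantelli lemma gives the almost sure statement. ∎

For $d\ge3$ the constant $K$ can be made explicit. Let $\vartheta_z$ be the total time that two independent walks from the origin spend together at $z$. Averaging over the medium gives

$$K=p\kappa\,\mathbb E\Big[e^{-\kappa\vartheta_0}\prod_{z\ne0}\big(1-p+pe^{-\kappa\vartheta_z}\big)\Big]. \tag{10}$$

The equation for $Q$ with one or two CSs gives $\kappa\mathbb Ee^{-\kappa\vartheta_0}=1/a$ and $\kappa\mathbb Ee^{-\kappa(\vartheta_0+\vartheta_z)}=1/(a+g(z))$. Expanding the product in (10) to first order leaves a remainder at most $p^2\kappa^2(\sum_z\vartheta_z)^2$, which has finite mean. Therefore

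$$\frac1K=\frac ap+\sum_{z\ne0}\frac{a\,g(z)}{a+g(z)}+O(p). \tag{11}$$

Thus (3) has the correct leading term, but its second resistance is too large by $\sum_{z\neq0}g(z)^2/(a+g(z))$ as $p\to0$.

For $d=2$, Theorem 1 establishes the whole crossover from $1/t$ to $\ln t/t$, and places it at $\ln t\simeq8\pi a/p$.

### B. One dimension.

Let $T$ be the first time a single walk hits a CS. The survival probability among perfect traps is

$$S_p(t)=\langle\mathbb P_0(T>t)\rangle=\mathbb E(1-p)^{\#\{\text{sites visited by time }t\}} .$$

**Theorem 2.** Let $d=1$, with $\kappa$ and $n_0$ fixed. As $p\to0$, uniformly in $t\ge0$,

$$\bar n(t)=(1+o(1))\left[n_0S_p(t)+\frac1{\sqrt{8\pi(t+p^{-2})}}\right]. \tag{12}$$

We first recall some standard facts. Put $\ell=\ln(1/p)$ and $\mu_L=2(1-\cos(\pi/L))$. In a gap of length $L\ge2$, the eigenfunction expansion gives

$$\mathbb P_x(T>t)\le Ce^{-\mu_Lt},\qquad \sum_x\mathbb P_x(T>t)\ge cLe^{-\mu_Lt}. \tag{13}$$

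Such gaps occur with density $p^2(1-p)^{L-1}$. Summing over $L$ gives $S_p(t)\ge c\exp[-C(p^2t)^{1/3}]$. Laplace's method gives the classical law [16]

$$\ln S_p(t)\simeq-\tfrac32(2\pi^2p^2t)^{1/3}\qquad(p\to0,\ p^2t\to\infty). \tag{14}$$

The proof of Theorem 2 uses two estimates for a fixed medium.

**Lemma 5.** Suppose all gaps are at most $L\ge2$, and put $b=L\ln L$. For $t\ge Cb^2$, uniformly in $x$,

$$\rho_t(x)=(2\pi t)^{-1/2}\big[1+O\big((b^2/t)^{1/3}\big)\big].$$

*Proof.* Lemma 4 applies to every interval $J$ with $r\ge L$. Centring $J$ at $x$ in (5), we see that in each time $r^2$ the quantity $(M_t-A/r)_+$ is multiplied by at most $1-cr/(r+b)$.

With $r=L$, the bound $M_t\le2A/L$ is reached in time $Cb^2$. Passing from $2A/r$ to $A/r$, by steps at scale $2r$, takes a time $C(r^2+br)$. Summing over dyadic $r$ gives $M_t\le C/\sqrt t$ for $t\ge Cb^2$.

Lemma 3, applied to the separation of two walks with $s=L^2$ and $\alpha=c/\ln L$, gives $\sigma_t\le Cb/\sqrt t$. By (ii) and Lemma 1,

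$$\rho^{(2)}_t(x,x)\le M_{t/2}^2\,\sigma_{t/2}(x)\le Cb\,t^{-3/2}\qquad(t\ge Cb^2). \tag{15}$$

Let $H_t(x,y)$ be the probability that $[x,y)$ is occupied, so that $H_t(x,x)=0$. Mergers do not affect this event. Counting the hops across the two ends gives, for $x<y$,

$$0\le\partial_tH-(\Delta_x+\Delta_y)H\le\sum_{z=x-1,\,x,\,y-1,\,y}\rho_t^{(2)}(z,z). \tag{16}$$

The discrepancy in (16) comes only from multiply occupied sites.

Two walks starting one site apart have not met by time $u$, and are $j$ apart, with probability $h_{2u}(j-1)-h_{2u}(j+1)\le Cju^{-3/2}$. The sum over $j\ge1$ is $(2\pi u)^{-1/2}(1+O(1/u))$. Since $H_0(x,y)=1-e^{-\rho_0(y-x)}$, the left inequality in (16) gives

$$\rho_t(x)\ge H_t(x,x+1)\ge(2\pi t)^{-1/2}-Ct^{-3/2}.$$

For the upper bound, start at $t_1=(bt)^{2/3}$, use $H_{t_1}\le1$, and apply (15):

$$H_t(x,x+1)\le\frac{1+O(1/t)}{\sqrt{2\pi(t-t_1)}}+Cb\int_{t_1}^t\frac{du}{u^{3/2}(t-u)^{1/2}} .$$

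Both $t_1/t$ and $b/\sqrt{t_1}$ equal $(b^2/t)^{1/3}$. Finally, $\rho_t(x)\le H_t(x,x+1)+\rho_t^{(2)}(x,x)$. ∎

Now let $p$ be small. Put $r=\lceil1/(p\ell^{11})\rceil$, and let $w$ be the least multiple of $r^2$ exceeding $1/(p^2\ell)$.

**Lemma 6.** Suppose all gaps are at most $L$, where $L\ge1/p$. For $w\le t\le\ell^5/p^2$,

$$\rho_t(x)\le\rho_0\,\mathbb P_x(T>t-w)+C\ell^{-9/2}e^{-\mu_Lt}+Cp\ell^{11}. \tag{17}$$

*Proof.* Apply Lemma 4 with both of its lengths equal to $r$ and with $J$ centred at a CS $z$. Iterating (5) produces a walk that is killed with probability $c/\ln r$ whenever two successive observations, a time $r^2$ apart, both lie in $J$. From any visit to $z$, it is killed within time $2r^2$ with probability at least $c/\ln r$. Lemma 3 therefore gives, for all $u\ge0$,

$$\rho_{u+w}(z)\le\delta M_u+A/r,\qquad\delta=\frac{Cr\ln r}{\sqrt w}\le C\ell^{-19/2}.$$

By (ii), $\rho$ is a subsolution of the diffusion equation. Stop a backward walk from $x$ at time $\min(T,u-w)$. For $u\ge w$ this gives

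$$\rho_u(x)\le\rho_0\mathbb P_x(T>u-w)+\delta\,\mathbb E_x[M_{u-w-T};\,T\le u-w]+A/r. \tag{18}$$

Put $\mu'=\mu_L(1-\ell^{-5})$. By (13), $\mathbb E_xe^{\mu'T}\le C\ell^5$. Also $\mu_Lw\le1$ and $\delta\ell^5\to0$. Induction over time intervals of length $w$, using (13) and (18), therefore gives

$$M_u\le C_1e^{-\mu'u}+2A/r$$

with a constant $C_1$. Insert this into (18) at $u=t$. Since $\mu_Lt\le\pi^2\ell^5$, we have $e^{-\mu't}\le Ce^{-\mu_Lt}$, and (17) follows. ∎

*Proof of Theorem 2.* A label that has never visited a CS has never merged, so

$$\rho_t(0)\ge\rho_0\mathbb P_0(T>t). \tag{19}$$

(a) *The range $t\le w$.* Here $S_p(t)\ge S_p(w)\ge1-Cp\sqrt w\to1$. Together with (19) and $\bar n\le n_0$, this gives (12).

(b) *The range $p^2t\ge\ell^5$.* Make every site with $|x|>t^2$ catalytic, which by (iii) has a negligible effect. Except with probability $O(t^{-8})$, all gaps are then at most $\lceil10\ln t/p\rceil$. In that case $b^2/t\le C\ln^4t/(p^2t)\to0$, so Lemma 5 gives $\bar n\simeq(8\pi t)^{-1/2}$. By (14), $S_p(t)=o(t^{-1/2})$, and (12) follows.

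(c) *The range $w\le t\le\ell^5/p^2$.* Make every site with $|x|>\ell^4/p$ catalytic. By (iii) the error is $o(p^{10})$. Let $L$ be the larger of $\lceil1/p\rceil$ and the largest gap of this medium.

We average the first two terms of (17). The numbers of sites visited in $[0,t-w]$ and in $[t-w,t]$ are independent. Hence $S_p(t)\ge S_p(t-w)S_p(w)$, and so $S_p(t-w)=(1+o(1))S_p(t)$.

Next, sum $\mathbb P_x(T>t)$ over the window, keep only the largest gap, and use (13) and stationarity. With $\mathcal F$ the event that this gap is at least $1/p$, we obtain

$$\frac{\ell^4}p\,S_p(t)\ge\frac cp\,\langle e^{-\mu_Lt};\mathcal F\rangle .$$

The event $\mathcal F$ has probability bounded away from zero, and $e^{-\mu_Lt}$ takes its smallest possible value outside $\mathcal F$. Thus $\langle e^{-\mu_Lt}\rangle\le C\ell^4S_p(t)$.

By (17), for any set $\mathcal B$ of media,

$$\langle\rho_t(0);\mathcal B\rangle\le(1+o(1))\rho_0S_p(t)+Cp\ell^{11}\,\mathrm{Prob}(\mathcal B)+o(p^{10}). \tag{20}$$

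If $p^2t\le\ell^{5/2}$, then $S_p(t)\ge ce^{-C\ell^{5/6}}\gg p\ell^{11}$. Taking $\mathcal B$ to be all media, (19) and (20) give (12).

If $\ell^{5/2}\le p^2t\le\ell^5$, take $\mathcal B=\{L>20\ln\ell/p\}$, which has probability $O(\ell^{-16})$. The second term of (20) is then $O(p\ell^{-5})=o(t^{-1/2})$.

Outside $\mathcal B$ we have $b^2/t\le C\ln^2\ell/\sqrt\ell\to0$, so Lemma 5 gives $\rho_t(0)\simeq(2\pi t)^{-1/2}$. Also outside $\mathcal B$, (13) gives

$$\mathbb P_0(T>t)\le Ce^{-c\ell^{5/2}/\ln^2\ell}=o(t^{-1/2}).$$

So (19) and (20) yield $\langle\rho_t(0);\mathcal B\rangle=(1+o(1))\rho_0S_p(t)+o(t^{-1/2})$. Adding the contributions of $\mathcal B$ and of its complement proves (12). ∎

By (14), the two terms of (12) exchange dominance at

$$t_{tr}\simeq\frac{4}{27\pi^2}\,\frac{\ln^3(1/p)}{p^2}. \tag{21}$$

The dilute chain therefore has three stages:

1. For $t\ll p^{-2}$ the density stays at $n_0$.
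2. From $t\sim p^{-2}$ up to $t_{tr}$ it follows the perfect-trap curve $n_0S_p(t)$, whatever the value of $\kappa$.
3. After $t_{tr}$ it equals $(8\pi t)^{-1/2}$ to leading order, as for the non-catalytic reaction.

## IV. Conclusions.

For $d\ge2$ the many-body density follows the two-body rate with the relative error given in (6), uniformly in the concentration of CSs. This proves the long-time forms proposed in Ref. 1. For $d\ge3$, the OB constant is exact only at $p=1$. It is replaced by (10), and its error is given by (4) and (11).

In $1d$, at fixed initial density, the closure fails qualitatively. The $\ln t/t$ stage predicted for $Dt\ll p^{-2}$ does not occur, because most particles have not yet met a CS. A stretched-exponential trapping stage appears instead, and the crossover is delayed by a factor of order $\ln^3(1/p)$. The final amplitude is smaller than that of Ref. 1 by the factor $2/\pi$ familiar from non-catalytic reactions.

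The results concern the lattice model with finite $K_{el}$. For $d\ge2$ they do not cover the initial period $pt<\ln^{20}t$, and we do not claim that the error exponents are optimal.
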